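\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ul}{U_{\mathfrak{l}}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
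\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Cohomology and Riemann--Roch for Quantum Flag Manifolds]
{Differential Calculus on Irreducible Quantum Flag Manifolds:
Cohomology Ring, Chern Character and Riemann--Roch Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Heckenberger--Kolb de Rham complex of an irreducible quantum flag manifold
is studied for $q$ not a root of unity. Its cohomology ring is shown to be the
classical one, with the classical Schubert structure constants. For
Grassmannians this confirms an expectation of Kolb. The curvature of every
homogeneous vector bundle is expressed by a double braiding. It follows that
$q$-deformed Chern numbers are rescaled values of classical equivariant Chern
numbers. In particular, Kolb's Chern forms are Hall--Littlewood polynomials
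and generate the cohomology. Finally, a Todd class is constructed and a
Hirzebruch--Riemann--Roch theorem is proved. For $0<q<1$ it extends to all
circle equivariant vector bundles.
\end{abstract}

\maketitle

Characteristic classes link the differential geometry of a vector bundle with
its topology and with the index of elliptic operators. For quantum
Grassmannians a first step towards such a link was taken by S.~Kolb
\cite{Kol}. He constructed a covariant differential calculus and attached
closed central forms $\ch_{q,l}$ to the tautological bundle. This led him to
expect that the cohomology ring does not depend on $q$. Later I.~Heckenberger
and Kolb obtained a canonical de Rham complex $\Omega$ of classical dimension
for the quantization of every irreducible flag manifold $X$ \cite{HK1},
\cite{HK2}.

Much is now known about $\Omega$. It is dual to a Bernstein--Gelfand--Gelfand
resolution \cite{HK3}, it carries K\"ahler structures \cite{OB}, \cite{Mat},
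and T.~Tanisaki has recently proved the Borel--Weil--Bott theorem for its
Dolbeault cohomology \cite{Tan}. Results on characteristic classes concern
mainly projective spaces. On the Podle\'s sphere the twisted volume cocycle of
\cite{SW} computes the $q$-index of the Dirac operator, by a theorem of
S.~Neshveyev and L.~Tuset \cite{NT1}. Curvatures and Chern numbers of line
bundles on quantum projective spaces are treated in \cite{DL}, \cite{KO}, and
Riemann--Roch formulas in dimensions one and two are verified in \cite{KM}.
For Grassmannians of higher rank we know of no earlier determination of the
product in cohomology or of the classes $\ch_{q,l}$, and of no Riemann--Roch
theorem in terms of curvature.

In this paper these problems are solved for all irreducible flag manifolds.
By Theorem \ref{ring} the cohomology ring of $\Omega$ is canonically
isomorphic to $H^\bullet(X,\C)$ with its Schubert basis $(\sigma_w)$. The
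Chern character, on the other hand, does depend on $q$. By Theorem \ref{chern}
the homogeneous bundle with fibre $V$ satisfies
\[
 \ch_q(\cE(V))=e^{-\kappa}\sum_w\chi_V(q^{-2w\rho})\,(e^{\kappa})_w .
\]
Here $\chi_V$ is the character of $V$, the class $\kappa$ is a multiple of the
hyperplane class, and the index $w$ selects the component along $\sigma_w$.
Up to a rescaling in each degree, the right hand side is the Schubert
expansion of the classical equivariant Chern character at the point
$q^{-2\rho}$ of the torus. Kolb's forms become one row Hall--Littlewood
polynomials with parameter $q^2$ (Theorem \ref{grass}). Moreover there is an
explicit class $\td_q$ such that
\[
 \sum_k(-1)^k\tr\big(K_{2\rho}\,|\,H^{0,k}(\cE(V))\big)
 =\int_X\ch_q(\cE(V))\,\td_q
\]
(Theorem \ref{RR}). For $0<q<1$ both formulas extend to all circle equivariant
bundles with an arbitrary invariant connection, the left hand side being
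replaced by the index pairing in $K$-theory (Theorem \ref{general}).

Two observations carry the proofs. The first is that the
Knizhnik--Zamolodchikov associator is invisible both to the product and to the
coproduct of the exterior algebra of an abelian nilradical. The second is that
curvature equals double braiding minus identity. Twisting an algebra on which
the associator acts trivially is a known method of quantization \cite{DGM},
and for quantum exterior algebras one may compare \cite{BZ}, \cite{KTS}. A
semiclassical relative of the Chern character formula is the connection
between Poisson harmonic forms and circle equivariant cohomology found by
S.~Evens and J.-H.~Lu \cite{EL}.

Conventions and classical facts are collected in Section \ref{notations}. In
Section \ref{flag} the calculus is recalled and the curvature is computed.
Section \ref{cohomology} determines the cohomology ring, Section
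\ref{classes} deals with the Chern character, and Section \ref{riemann} with
the Riemann--Roch theorem. Two lemmas on braidings are proved in Appendix
\ref{braids}.

\section{Notations and conventions}\label{notations}

Let $G$ be a simply connected complex simple Lie group with Lie algebra
$\mathfrak g$, maximal torus $T$, simple roots $\alpha_i$ and Weyl group $W$.
Let $w_0$ be the longest element and $\rho$ the half sum of the positive
roots. The invariant form is normalized so that short roots have square length
$2$. Throughout, $q=e^{\pi i\hbar}$ with $\hbar\in\C\setminus\mathbb Q$, and
$q^a=e^{\pi i\hbar a}$. Thus $q^a\neq\pm1$ for rational $a\neq0$.

The Hopf algebra $U=U_q(\mathfrak g)$ is taken as in \cite{HK2}, so that
\[
 \Delta E_i=E_i\ot K_i+1\ot E_i,\qquad
 \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i,\qquad
 S^2(Z)=K_{2\rho}ZK_{2\rho}^{-1}.
\]
All modules are of type 1 with integral weights. The element $K_\beta$ acts on
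vectors of weight $\mu$ by $q^{(\beta,\mu)}$, and
$\chi_V(q^\lambda)=\sum_\mu\dim(V_\mu)\,q^{(\mu,\lambda)}$.

Fix a simple root $\alpha$ which has coefficient one in the highest root. Let
$E_\alpha,F_\alpha,K_\alpha$ be the corresponding generators and $\varpi$ the
fundamental weight, and put
\[
 t=q^{(\alpha,\alpha)} .
\]
Call $2(\varpi,\mu)/(\alpha,\alpha)$ the \emph{level} of a weight $\mu$. The
parts of $\mathfrak g$ of level $-1,0,1$ are denoted by $\fu_-,\fl,\fu_+$. The
subalgebras $\fu_\pm$ are abelian. Let $\Xi$ be the set of roots of $\fu_+$
and $M=|\Xi|$.

Let $\Ul\subset U$ be generated by all $K_i^{\pm1}$ and by the $E_i,F_i$ with
$\alpha_i\neq\alpha$. The category $\cC$ of finite dimensional $\Ul$-modules
is semisimple, and the level is constant on each simple object. Its braiding
satisfies
\begin{equation}\label{braiding}
\begin{aligned}
 c_{V,V'}(v\ot v')&=q^{(\wt v,\wt v')}\,v'\ot v+\textstyle\sum_i v'_i\ot v_i,\\
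 c_{V,V'}^{-1}(v'\ot v)&=q^{-(\wt v,\wt v')}\,v\ot v'
                          +\textstyle\sum_j v_j\ot v'_j .
\end{aligned}
\end{equation}
In both sums the vectors in $V$ have weight strictly greater than $\wt v$, and
those in $V'$ have weight strictly smaller than $\wt v'$.

The flag manifold is $X=P\backslash G$, where $P$ has Lie algebra
$\fl\oplus\fu_-$. Let $W_\fl$ be the Weyl group of $\fl$, with longest element
$w_\fl$, and let $W^\fl$ be the set of shortest representatives of
$W_\fl\backslash W$. For $w\in W^\fl$ the closure $X_w$ of the orbit of $Pw$
under the negative Borel subgroup has dimension $\ell(w)$. The Schubert
classes $\sigma_w\in H^{2\ell(w)}(X,\C)$ form the basis dual to the $[X_w]$.
One has $\int_X\sigma_v\sigma_w=\delta_{v,w^\vee}$ with $w^\vee=w_\fl ww_0$.
The Schubert class $h$ of degree two is the first Chern class of the ample
line bundle with fibre $\C_\varpi$. Every $\sigma_w$ occurs in $h^{\ell(w)}$
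with positive coefficient.

Two theorems of Kostant \cite{Ko1}, \cite{Ko2} will be needed. First,
\begin{equation}\label{kostant}
 \textstyle\bigwedge^k\fu_+=\bigoplus_{w\in W^\fl,\ \ell(w)=k}\bigwedge_w ,
\end{equation}
where $\bigwedge_w$ is the simple $\fl$-module of lowest weight $\rho-w\rho$.
Second, identify $H^\bullet(X,\C)$ with the algebra
$(\bigwedge\fu_+\ot\bigwedge\fu_-)^\fl$ of invariant forms. Then $\sigma_w$
spans the line $(\bigwedge_w\ot\bigwedge\fu_-)^\fl$.

\section{Quantum flag manifolds}\label{flag}

\subsection{Homogeneous vector bundles}\label{bundles}
Let $\cA\subset U^*$ be the Hopf algebra of matrix coefficients of finite
dimensional modules, with the action $(Za)(Z')=a(Z'Z)$ of $U$. For $V\in\cC$
regard the elements of $V\ot\cA$ as maps $U\to V$ and set
\[
 \cE(V)=\{e\in V\ot\cA\mid e(kZ)=k\,e(Z)\text{ for }k\in\Ul,\ Z\in U\}.
\]
The quantum flag manifold is the algebra $\cB=\cE(\C)$. Put
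$\cB^+=\{b\in\cB\mid b(1)=0\}$. The product
$(ee')(Z)=e(Z_{(1)})\ot e'(Z_{(2)})$ identifies $\cE(V)\ot_\cB\cE(V')$ with
$\cE(V\ot V')$. For a finite dimensional $U$-module $Y$ one has
$\Hom_U(Y,\cE(V))=\Hom_{\Ul}(Y,V)$. By Takeuchi's equivalence, recalled in
\cite{HK2}, every $U$-linear right $\cB$-module map $\cE(V)\to\cE(V')$ comes
from a unique morphism $V\to V'$.

Every $V\in\cC$ is the image of a $\Ul$-linear projection $\pi$ of some finite
dimensional $U$-module $Y$. Let $\mathbf u\in\End(Y)\ot\cA$ be given by
$\mathbf u(Z)=Z|_Y$. Multiplication by $\mathbf u$ is a $U$-linear isomorphism
$Y\ot\cB\to\cE(Y)$. Hence
\begin{equation}\label{projector}
 \cE(V)\cong p(Y\ot\cB),\qquad p=\mathbf u^{-1}\pi\mathbf u\in\End(Y)\ot\cB .
\end{equation}

\subsection{The de Rham complex}
Let $(\Omega,d)$ be the universal differential calculus of the sum of the two
irreducible finite dimensional covariant first order calculi over $\cB$. It is
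generated by $\cB$ and $d\cB$. As in \cite{Kol} we use right covariance. The
passage from the left covariant setting of \cite{HK1}, \cite{HK2} is made by
the map $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$, which
reverses the product of $U$ and preserves its coproduct.

\begin{theorem}[{\cite{HK1}, \cite[Section 3]{HK2}}]\label{HK}
One has $\cB^+\Omega=\Omega\cB^+$. The quotient $\Lambda=\Omega/\cB^+\Omega$
is a graded algebra in $\cC$, and $\Omega\cong\cE(\Lambda)$ as $U$-module
algebras. Moreover:
\begin{enumerate}
\item $\Lambda^1=\Lambda^1_+\oplus\Lambda^1_-$, where $\Lambda^1_\pm$ is
 simple with the character of $\fu_\pm$. For a suitable lowest weight vector
 $\xi_1^+\in\Lambda^1_+$ and highest weight vector $\xi_1^-\in\Lambda^1_-$,
 the components of $(db)(1)$ of weight $\alpha$ and $-\alpha$ are
 $b(F_\alpha)\xi_1^+$ and $b(E_\alpha)\xi_1^-$.
\item The subalgebra $\Lambda_\pm$ generated by $\Lambda^1_\pm$ is quadratic,
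 and $\dim\Lambda^k_\pm=\binom Mk$.
\item The multiplication $m$ maps each of $\Lambda_+\ot\Lambda_-$ and
 $\Lambda_-\ot\Lambda_+$ bijectively onto $\Lambda$.
\end{enumerate}
\end{theorem}

Everything else that we need about $\Omega$ will be derived from this theorem.
Let $\cH\subset\Omega$ be the algebra of $U$-invariant forms. Evaluation at
$1$ identifies $\cH$ with the $\Ul$-invariants of
$\Lambda=\Lambda_+\ot\Lambda_-$. The next argument already occurs in
\cite{Kol} and \cite{OB}.

\begin{lemma}\label{central}
The elements of $\cH$ are closed and central in $\Omega$.
\end{lemma}
\begin{proof}
Invariants have level zero, so $\cH\subset\bigoplus_k\Lambda^k_+\Lambda^k_-$.
Thus $\cH$ has no odd part, and $d\cH=0$. An invariant form is a map
$Z\mapsto\varepsilon(Z)\omega$, so it commutes with $\cB$. Applying $d$ shows
that it commutes with $d\cB$.
\end{proof}

\subsection{Connections}\label{connections}
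Let $\Ul$ act on $U$ from the right by $Z\triangleleft k=S(k_{(1)})Zk_{(2)}$.
For $\alpha_i\ne\alpha$ one has $(K_\alpha F_\alpha)\triangleleft E_i=0$ and
$E_\alpha\triangleleft F_i=0$. By the Serre relations the right modules
$(K_\alpha F_\alpha)\triangleleft\Ul$ and $E_\alpha\triangleleft\Ul$ are
therefore finite dimensional and simple. Their extremal weights identify them
with the linear duals of $\Lambda^1_+$ and $\Lambda^1_-$. Extend $\xi^\pm_1$
to weight bases $(\xi^\pm_j)$ of $\Lambda^1_\pm$, and let $(D^\pm_j)$ be the
dual bases, normalized by
\[
 D_1^+=K_\alpha F_\alpha,\qquad D_1^-=E_\alpha .
\]
Indices $a,a'$ run over both bases together. From
$\Delta D_1^\pm=1\ot D_1^\pm+D_1^\pm\ot K_\alpha$ one gets
\begin{equation}\label{coproduct}
 \Delta D^\pm_j=1\ot D^\pm_j+\sum_iD^\pm_i\ot k^\pm_{ij},\qquad
 k^\pm_{ij}\in\Ul,\quad\varepsilon(k^\pm_{ij})=\delta_{ij}.
\end{equation}

Call $\Gamma=\sum Z_i\ot v_i\in U\ot V$ \emph{covariant} if the map
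$Z\mapsto\sum Z_iZ\ot v_i$ from $U$ to $U\ot V$ is $\Ul$-linear. Equivalently,
the coefficients $\Gamma_f=(\id\ot f)\Gamma$, $f\in V^*$, satisfy
$\Gamma_{f\circ k}=\Gamma_f\triangleleft k$. The same rule holds for the
coefficients in $\End(V')$ of a morphism $V'\to V'\ot V$. By construction
$\sum D_a\ot\xi_a$ is covariant, and hence so is
$\sum D_aD_{a'}\ot\xi_a\ot\xi_{a'}$.

For $\psi\in\cE(V\ot\Lambda^k)=\cE(V)\ot_\cB\Omega^k$ define
\begin{equation}\label{nabla}
 (\nabla\psi)(Z)=(-1)^k\sum_a\psi(D_aZ)\,\xi_a .
\end{equation}
By covariance $\nabla\psi\in\cE(V\ot\Lambda^{k+1})$. Clearly $\nabla$ is
$U$-linear.

\begin{lemma}\label{connection}
The map $\nabla$ is a connection on the right module $\cE(V)$, extended to
forms by the Leibniz rule. For $V=\C$ it equals $d$. If $V$ is simple, it is
the only $U$-linear connection.
\end{lemma}
\begin{proof}
The $\Ul$-linear map $\cB\to\Lambda^1$, $b\mapsto(\nabla b-db)(1)$, has no
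components of weight $\pm\alpha$, by Theorem \ref{HK}(1). As $\Lambda^1_\pm$
is simple, the map vanishes. By $U$-linearity $\nabla=d$ on $\cB$. Now
\eqref{coproduct} gives
\[
 \nabla(\psi b)=(\nabla\psi)b+(-1)^k\psi\,db,\qquad b\in\cB .
\]
In particular $\nabla|_{\cE(V)}$ is a connection. Let $V$ be simple, and let
$\nabla'$ be the Leibniz extension of any $U$-linear connection. Then
$\nabla-\nabla'$ comes from morphisms $V\ot\Lambda^k\to V\ot\Lambda^{k+1}$.
These vanish, because the levels occurring in $\Lambda^k$ are congruent to $k$
modulo $2$. The first claim for general $V$ follows by additivity.
\end{proof}

\subsection{Relations and curvature}
The coefficient of $\xi^+_1\ot\xi^-_1$ in an expression with values in
$\Lambda^1_+\ot\Lambda^1_-$ will be called its \emph{leading coefficient}. The
corresponding functional is the tensor product of two extremal vectors of
opposite kind, so it generates the dual module. Hence all coefficients of a
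covariant element, or of a morphism $V\to V\ot\Lambda^1_+\ot\Lambda^1_-$,
arise from the leading one by the action $\triangleleft$.

Write $c_{+-}$ for the braiding of $\Lambda^1_+$ with $\Lambda^1_-$, and
consider the covariant element
\[
 \Theta=\sum_{i,j}\Big(D^-_iD^+_j\ot c_{+-}^{-1}(\xi^-_i\ot\xi^+_j)
        -D^+_jD^-_i\ot\xi^+_j\ot\xi^-_i\Big).
\]
By \eqref{braiding} its leading coefficient is
\begin{equation}\label{leading}
 tE_\alpha K_\alpha F_\alpha-K_\alpha F_\alpha E_\alpha
 =K_\alpha[E_\alpha,F_\alpha]=\frac{K_\alpha^2-1}{t^{1/2}-t^{-1/2}} .
\end{equation}
So all coefficients of $\Theta$ lie in $\Ul\cap\ker\varepsilon$. Let
$\eta\in\Lambda^1_+\ot\Lambda^1_-$ be the invariant tensor with leading
coefficient $(t^{1/2}-t^{-1/2})^{-1}$. It is nondegenerate. Put
$\kappa=m(\eta)\in\cH$.

\begin{lemma}\label{relations}
One has $m=-m\circ c_{+-}^{-1}$ on $\Lambda^1_-\ot\Lambda^1_+$, and
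$m\circ c=-m$ on $\Lambda^1_\pm\ot\Lambda^1_\pm$.
\end{lemma}
\begin{proof}
For $b\in\cB$ the part of level zero of $(d^2b)(1)=0$ reads
\[
 \sum_{i,j}b(D^-_iD^+_j)\,\xi^-_i\xi^+_j+b(D^+_jD^-_i)\,\xi^+_j\xi^-_i=0 .
\]
Adding $(b\ot m)\Theta=0$ yields
\[
 \sum_{i,j}b(D^-_iD^+_j)\,(m+m\circ c_{+-}^{-1})(\xi^-_i\ot\xi^+_j)=0 .
\]
Choose $b',b''\in\cB^+$ with $(db')(1)=\xi^-_k$ and $(db'')(1)=\xi^+_l$. By
\eqref{coproduct} the product $b=b'b''$ satisfies
$b(D^-_iD^+_j)=\delta_{ik}\delta_{jl}$. This proves the first relation.

Let $x\in\Lambda^1_+$ and $y\in\Lambda^1_-$. As $\eta$ is invariant,
naturality of the braiding gives
\[
 \eta\ot x=(\id\ot c_{+-})(c\ot\id)(x\ot\eta),\qquad
 y\ot\eta=(c_{+-}\ot\id)(\id\ot c)(\eta\ot y).
\]
By the first relation, $\kappa x=-m(c\ot\id)(x\ot\eta)$ and
$y\kappa=-m(\id\ot c)(\eta\ot y)$. Since $\kappa$ is central, $m$ annihilates
$((1+c)\ot\id)(x\ot\eta)$ and $(\id\ot(1+c))(\eta\ot y)$. Theorem \ref{HK}(3)
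and the nondegeneracy of $\eta$ give the remaining relations.
\end{proof}

In particular $\Omega$ is bigraded by
$\Omega^{j,k}=\cE(\Lambda^j_-\Lambda^k_+)$. Let $\dbar$ denote the part of
\eqref{nabla} which contains the $D^+_j$.

For $\omega\in\cH\subset\Lambda_+\ot\Lambda_-$ let $Q_V(\omega)$ be the right
$\Lambda$-linear endomorphism of $V\ot\Lambda$ given by
\[
 Q_V(\omega)(v\ot1)=(c_{\Lambda_+,V}\,c_{V,\Lambda_+}\ot\id)(v\ot\omega).
\]
The curvature $\nabla^2$ comes from a morphism $R_V\colon V\to V\ot\Lambda^2$,
which we also extend right $\Lambda$-linearly.

\begin{theorem}\label{curvature}
For every $V\in\cC$ one has $R_V=Q_V(\kappa)-\kappa$.
\end{theorem}
\begin{proof}
Assume that $V$ is simple. Comparing levels, $R_V$ takes values in
$V\ot\Lambda^1_+\Lambda^1_-$. By \eqref{nabla} and Lemma \ref{relations},
\begin{equation}\label{square}
 (\nabla^2e)(1)=-\sum_{a,a'}e(D_aD_{a'})\ot\xi_a\xi_{a'}=(e\ot m)\Theta .
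\end{equation}
The coefficients of $\Theta$ lie in $\Ul$, so $R_V$ is the action of $\Theta$
on $V$. Its leading coefficient is \eqref{leading}. By Lemma \ref{hopf},
applied to the lowest weight vector $\xi^+_1$, this is also the leading
coefficient of $Q_V(\kappa)-\kappa$.
\end{proof}

For example, the line bundle $\cE(\C_{k\varpi})$ has curvature
$(t^k-1)\kappa$. For positive line bundles on projective spaces compare
\cite{KO}.

\section{The cohomology ring}\label{cohomology}

\subsection{Exterior algebras in the Drinfeld category}
Let $\mathsf C\in\fl\ot\fl$ be the tensor dual to the restriction of the
invariant form of $\mathfrak g$. The Drinfeld category $\cD$ consists of the
finite dimensional weight modules of $\fl$ with integral weights. It has the
usual tensor product of objects and morphisms, the braiding
$\mathrm{flip}\circ q^{\mathsf C}$, and the associativity constraint
$\Phi(\hbar\mathsf C_{12},\hbar\mathsf C_{23})$. Here $\Phi(a,b)$ is the
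connection matrix between the normalized solutions at $0$ and $1$ of
\[
 f'(x)=\Big(\frac ax+\frac b{x-1}\Big)f(x).
\]
All eigenvalues which occur lie in $\hbar\mathbb Q$, so there are no
resonances. Consequently a linear map which intertwines $(a,b)$ with $(0,0)$,
in either direction, intertwines $\Phi(a,b)$ with the identity.

The Kazhdan--Lusztig theorem \cite{KL}, \cite{NT2} states that for
$\hbar\notin\mathbb Q$ there is a braided monoidal equivalence $\cD\to\cC$
preserving characters. It is applied here to the simple factors of $\fl$. The
centre of $\fl$ multiplies both braidings by the same scalars and does not
affect $\Phi$.

\begin{lemma}\label{exterior}
The ordinary wedge product $\mathsf m$ and the ordinary shuffle coproduct
$\delta$ make $\bigwedge\fu_+$ an algebra and a coalgebra in $\cD$. Their
components between $\fu_+\ot\fu_+$ and $\bigwedge^2\fu_+$ satisfy
$\mathsf m\circ c=-\mathsf m$ and $c\circ\delta=-\delta$.
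\end{lemma}
\begin{proof}
For $x,y\in\fu_+$ and $x',y'\in\fu_-$ one has
\[
 (\mathsf C(x\ot y),x'\ot y')=([x,x'],[y,y'])=([[x,x'],y],y').
\]
This is symmetric in $x,y$, because $[x,y]=0$. Hence
$\mathrm{flip}\circ\mathsf C=\mathsf C\circ\mathrm{flip}=\mathsf C$ on
$\fu_+\ot\fu_+$; compare \cite{Ko3}. The last claim follows. It also follows
that the antisymmetrizer $\mathsf A$ of $\fu_+^{\ot n}$ satisfies
$\mathsf A\mathsf C_{ij}=\mathsf C_{ij}\mathsf A=0$ for all $i\ne j$.

Realize exterior powers as antisymmetric tensors. Each component of the
threefold product is then a multiple of $\mathsf A$, and each component of the
threefold coproduct is a multiple of an inclusion. On $(\bigwedge\fu_+)^{\ot3}$
both arguments of $\Phi$ are sums of operators $\hbar\mathsf C_{ij}$. So they
give zero when composed with these two maps. Composition with $\Phi$ therefore
leaves both maps unchanged, which proves associativity and coassociativity in
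$\cD$.
\end{proof}

Let $L\in\cC$ be the image of $\bigwedge\fu_+$. It is both an algebra and a
coalgebra. Its dual $L^*$ is an algebra in $\cC$, with product
$(yy')(x)=y'(x_{(1)})\,y(x_{(2)})$.

\begin{proposition}\label{fibres}
As graded algebras in $\cC$ one has $\Lambda_+\cong L$ and
$\Lambda_-\cong L^*$.
\end{proposition}
\begin{proof}
In $\cD$ the map $1+c$ restricts to $1+q^{\mathsf C}$ on the symmetric tensors
in $\fu_\pm\ot\fu_\pm$, and this is invertible. So $1+c$ has rank at least
$\binom{M+1}2$ on $\Lambda^1_\pm\ot\Lambda^1_\pm$. By Lemma \ref{relations}
and Theorem \ref{HK}(2), the image of $1+c$ is exactly the space of defining
relations of $\Lambda_\pm$.

The algebra $L$ is generated in degree one. So is $L^*$, since the iterated
coproducts $L^k\to(L^1)^{\ot k}$ are injective. Both algebras satisfy
$m\circ c=-m$ on generators, by Lemma \ref{exterior} and because the transpose
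of $c_{V,V}$ is $c_{V^*,V^*}$. This gives surjections $\Lambda_+\to L$ and
$\Lambda_-\to L^*$. They are bijective by dimension.
\end{proof}

In particular $\Lambda_+=\bigoplus_w\Lambda_w$ as in \eqref{kostant}, and
$\cH$ is the direct sum of the lines $\cH_w=\cH\cap(\Lambda_w\ot\Lambda_-)$.
The component of $\omega\in\cH$ in $\cH_w$ is written $\omega_w$.

\subsection{Dolbeault cohomology}
By Theorem \ref{curvature} one has $\dbar^2=0$ on $\cE(V\ot\Lambda_+)$. Denote
the cohomology by $H^{0,k}(\cE(V))$. The following is a weak form of the
Borel--Weil--Bott theorem of \cite{Tan}. We include a proof by the method of
Casselman and Osborne \cite{CO}.

\begin{lemma}\label{linkage}
Let $V$ be simple of highest weight $\mu$. If the simple $U$-module
$V(\lambda)$ occurs in $H^{0,\bullet}(\cE(V))$, then
$\lambda+\rho\in W(\mu+\rho)$.
\end{lemma}
\begin{proof}
Let $\cN_\pm\subset U$ be the algebra generated by the $D^\pm_j$. These are
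the quantized nilradicals. They have Poincar\'e--Birkhoff--Witt bases in $M$
generators with quadratic straightening relations, so they are Koszul, and the
multiplication $\cN_+\ot\cN_-\ot\Ul\to U$ is bijective; see \cite{KTS} and
\cite[Sections 2.3, 3.1]{Tan}. Apply \eqref{square} to the sections $e(Z)=Zy$,
where $y$ lies in a finite dimensional $U$-module. This gives
$\sum D^+_iD^+_j\ot\xi^+_i\xi^+_j=0$. Thus $\Lambda_+$ is a quotient of the
quadratic dual of $\cN_+$, and equals it by dimension.

For a $U$-module $Y$ which is a direct sum of objects of $\cC$ put
\[
 C^k(Y)=\Hom_{\Ul}(Y,V\ot\Lambda^k_+),\qquad
 (\dbar\phi)(y)=(-1)^k\sum_j\phi(D^+_jy)\,\xi^+_j .
\]
The functors $C^k$ are exact, and $C^\bullet(V(\lambda))$ is the multiplicity
complex of $V(\lambda)$ in $\cE(V\ot\Lambda_+)$. Moreover $C^\bullet(Y)$ is
obtained by applying $\Hom_{\Ul}(\,\cdot\,,V)$ to the Koszul complex which
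computes $\mathrm{Tor}^{\cN_+}_\bullet(\C,Y)$. So it is exact in positive
degrees if $Y$ is free over $\cN_+$.

Resolve $V(\lambda)$ by modules $Y_i=U\ot_{\Ul}V_i$, each $V_i$ being a direct
sum of objects of $\cC$. The $Y_i$ are free over $\cN_+$. Hence the cohomology
of $C^\bullet(V(\lambda))$ is that of the complex $H^0C^\bullet(Y_\bullet)$,
compatibly with the action of the centre of $U$. An element
$\phi\in H^0C^\bullet(Y_i)$ is determined by its coordinate along the highest
weight vector of $V$. This functional is supported in weight $\mu$. It
vanishes on $F_jY_i$ for all $j$, by $\Ul$-linearity and because
$\phi(D^+_1y)=0$. So the centre acts on $H^0C^\bullet(Y_i)$ as it does on
modules of highest weight $\mu$. The Harish-Chandra theorem
\cite[Chapter 6]{Jan} gives the claim.
\end{proof}

\subsection{Schubert calculus}

\begin{theorem}\label{ring}
The inclusion $\cH\subset\Omega$ induces an isomorphism of algebras
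$\cH\cong H^\bullet(\Omega,d)$. There is a unique isomorphism of graded
algebras
\[
 \cH\longrightarrow H^\bullet(X,\C)
\]
which maps each $\cH_w$ onto $\C\sigma_w$ and maps the curvature $(t-1)\kappa$
of $\cE(\C_\varpi)$ to $h$.
\end{theorem}
\begin{proof}
By Lemma \ref{connection} the complex $(\Omega^{j,\bullet},\dbar)$ is, up to
sign, the Dolbeault complex of $\cE(\Lambda^j_-)$. The highest weights of
$\Lambda^j_-$ have the form $w\rho-\rho$. By Lemma \ref{linkage} every
nontrivial isotypic component of the bounded double complex $\Omega$ is exact
for $\dbar$, and hence for $d$. The trivial component is $\cH$, on which
$d=0$. This proves the first claim.

Identify $\Lambda_+=L$ and $\Lambda_-=L^*$. To
$\omega=\sum\omega_+\omega_-\in\cH$ attach the map
$f_\omega(x)=\sum\omega_+\,\omega_-(x)$. This is a linear isomorphism
$\cH\to\End_\cC(L)$. Since $\omega'\in\cH$ is central,
\[
 \omega\omega'=\sum\omega_+\,\omega'\,\omega_-
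 =\sum(\omega_+\omega'_+)(\omega'_-\omega_-).
\]
Therefore $f_{\omega\omega'}(x)=f_\omega(x_{(1)})f_{\omega'}(x_{(2)})$. So
$\cH$ is $\End_\cC(L)$ with the convolution product, and $\cH_w$ is spanned by
the projection onto $\Lambda_w$.

A monoidal equivalence preserves convolution. Hence $\cH$ is isomorphic to
$\End_\fl(\bigwedge\fu_+)$ with the product
$\mathsf m\circ(f\ot f')\circ\delta$. This expression contains neither the
associator nor the braiding. The computation of the previous paragraph, made
for classical invariant forms, identifies it with the product of
$H^\bullet(X,\C)$. By Kostant's theorem the projection onto $\bigwedge_w$
corresponds to a multiple of $\sigma_w$. Composing with a grading automorphism
achieves $(t-1)\kappa\mapsto h$. Uniqueness holds because every $\sigma_w$
occurs in $h^{\ell(w)}$.
\end{proof}

As the invariant forms on $X$ compute its cohomology, $\Omega$ and the de Rham
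algebra of $X$ are even quasi-isomorphic as differential graded algebras. From
now on $\cH$ is identified with $H^\bullet(X,\C)$, so that $\kappa=h/(t-1)$.

\section{Chern classes}\label{classes}

\subsection{The Chern character}
Give a vector of weight $\mu$ the \emph{charge} $(2\rho,\mu)\in\mathbb Z$.
This defines a grading of $\cB$ and of $\Omega$. An \emph{equivariant bundle}
is a finitely generated projective right $\cB$-module which is graded by
charge. It has the form $\cF=p(Y\ot\cB)$, where $Y$ is a finite dimensional
graded vector space and $p\in\End(Y)\ot\cB$ is an idempotent of charge zero.
On any graded space let $K_{2\rho}$ act by $q^n$ in charge $n$.

Let $\mathbf h$ be the Haar functional of $\cA$. Then
$\Av=\id\ot\mathbf h$ is the $U$-linear projection of
$\Omega\subset\Lambda\ot\cA$ onto $\cH$. It vanishes on exact forms and sends
a closed form to its cohomology class. The following twisted trace property is
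familiar in top degree \cite{SW}, \cite{NT1}.

\begin{lemma}\label{trace}
For $\omega\in\Omega^k$ and $\omega'\in\Omega^{l}$ one has
$\Av(\omega\omega')=(-1)^{kl}\Av(\omega'\,K_{2\rho}\omega)$.
\end{lemma}
\begin{proof}
The orthogonality relations give $\mathbf h(aa')=\mathbf h(a'\tilde a)$, where
$\tilde a(Z)=a(K_{2\rho}ZK_{2\rho})$. For $b\in\cB$ one has
$\tilde b=K_{2\rho}b$. This proves the claim for $\omega=b$. Next,
\[
 \Av(db\,\omega')=-\Av(b\,d\omega')=-\Av(d\omega'\,\tilde b)
 =(-1)^l\Av(\omega'\,d\tilde b).
\]
The claim passes to products, and $\cB$ and $d\cB$ generate $\Omega$.
\end{proof}

Consequently $\Tr(\phi\ot\omega)=\tr(K_{2\rho}\phi)\,\Av(\omega)$ is a closed
graded trace on the part of charge zero of $\End(Y)\ot\Omega$. For a charge
preserving connection on $\cF$ with curvature $R$ define
\[
 \ch_q(\cF)=\Tr(p\,e^R)\in\cH .
\]
By the usual Chern--Weil argument for a closed graded trace
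\cite[Chapter I]{Kar}, this depends neither on the connection nor on the
presentation of $\cF$. It is additive. Raising all charges of $\cF$ by one
multiplies it by $q$.

\subsection{Homogeneous bundles}
For a morphism $\phi=\sum\phi_i\ot\lambda_i\colon V\to V\ot\Lambda$ put
$\tr_q\phi=\sum\tr(K_{2\rho}^{-1}\phi_i)\lambda_i$. Extend $\phi_i$ by zero on
$\ker\pi$. In the presentation \eqref{projector} the map induced by $\phi$ is
then the matrix of forms
$\tilde\phi=\sum\mathbf u^{-1}\phi_i\mathbf u\ot\lambda_i$. One has
\begin{equation}\label{traces}
 \tr_Y(K_{2\rho}^{-1}\tilde\phi)=\tr_q\phi=\Tr\tilde\phi .
\end{equation}
The first equality follows from
\begin{equation}\label{pivot}
 Z_{(2)}K_{2\rho}^{-1}S(Z_{(1)})=\varepsilon(Z)K_{2\rho}^{-1},\qquad Z\in U .
\end{equation}
For the second, apply $\Av$ to the first. The operators
$(\id\ot\mathbf h)(\mathbf u^{-1}\phi_i\mathbf u)$ commute with $U$, so they
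have the same trace against $K_{2\rho}$ and against $K_{2\rho}^{-1}$.

For a function $f$ on $W^\fl$ define
\[
 \langle f\rangle_\pm=e^{\mp\kappa}\sum_{w\in W^\fl}f(w)\,(e^{\pm\kappa})_w
 \in\cH .
\]
As $(e^{\pm\kappa})_w\neq0$, both maps $f\mapsto\langle f\rangle_\pm$ are
bijective.

\begin{theorem}\label{chern}
For every $V\in\cC$ one has
\[
 \ch_q(\cE(V))=\tr_q e^{R_V}
 =\big\langle\,w\mapsto\chi_V(q^{-2w\rho})\,\big\rangle_+ .
\]
These classes span the cohomology of $\Omega$.
\end{theorem}
\begin{proof}
The first equality is \eqref{traces}. By Lemma \ref{multiplicative} the map
$Q_V$ is an algebra homomorphism, and $\kappa$ is central. Theorem
\ref{curvature} therefore gives
\[
 e^{R_V}=e^{-\kappa}\,Q_V(e^\kappa).
\]
The lowest weight of $\Lambda_w$ is $\rho-w\rho$. So Lemma \ref{hopf} shows
that $\tr_qQ_V(\omega)=\chi_V(q^{-2w\rho})\,\omega$ for $\omega\in\cH_w$. This
proves the formula.

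Since $q$ is not a root of unity, the points $q^{-2w\rho}\in T$ with
$w\in W^\fl$ lie in distinct $W_\fl$-orbits. The characters $\chi_V$ span the
$W_\fl$-invariant regular functions on $T$. Hence their restrictions span all
functions on these points.
\end{proof}

To interpret the result we use equivariant cohomology, for which \cite{AF} is
a reference. Specialize $H^\bullet_T(X)$ at a regular element $\theta$ of the
Lie algebra of $T$. Restriction to the fixed points $Pw$ identifies the
resulting algebra with the functions on $W^\fl$. The Chern roots at $w$ of the
homogeneous bundle with fibre $V$ are the numbers $(\mu,w\theta)$, where $\mu$
runs over the weights of $V$. Integration over $X_w$ becomes a functional
$I^\theta_w$ on functions, homogeneous of degree $-\ell(w)$ in $\theta$. For
$X$ itself it is $f\mapsto\sum_wf(w)/\prod_{\beta\in\Xi}(\beta,w\theta)$. Put
\[
 n_\beta(w)=\frac{2(\beta,w\rho)}{(\alpha,\alpha)},\qquad
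 \theta=\frac{2(1-t)}{(\alpha,\alpha)}\,\rho .
\]

\begin{lemma}\label{equivariant}
One has $\langle f\rangle_\pm=\sum_wI^{\pm\theta}_w(f)\,\sigma_w$. In
particular,
\begin{equation}\label{integral}
 \int_X\langle f\rangle_+
 =\sum_w\frac{f(w)}{\prod_{\beta\in\Xi}(1-t)\,n_\beta(w)} .
\end{equation}
\end{lemma}
\begin{proof}
The basis dual to the $I_w^{\pm\theta}$ consists of the equivariant Schubert
classes. The class indexed by $w$ is supported on $\{v\ge w\}$ and does not
vanish at $w$, and the class indexed by the identity is $1$. Identify this
basis with $(\sigma_w)$. Multiplication by $f$ becomes an operator $m_f$ on
$\cH$. It is the sum of the diagonal operator
$\hat f\colon\sigma_w\mapsto f(w)\sigma_w$ and of terms which raise the degree.

The equivariant hyperplane class is the function $\pm(\varpi,w\theta)$, which
equals $\pm(t-1)\ell(w)$ up to an additive constant. The equivariant Chevalley
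formula thus reads $\pm(t-1)m_\ell=\pm(t-1)\hat\ell+h$. Since
$[\hat\ell,\kappa]=\kappa$, this means
\[
 m_\ell=\hat\ell\pm\kappa=e^{\mp\kappa}\,\hat\ell\,e^{\pm\kappa}.
\]
As $m_f$ commutes with $m_\ell$, the operator
$e^{\pm\kappa}m_fe^{\mp\kappa}$ commutes with $\hat\ell$. So it preserves the
degree and equals $\hat f$. Now apply
$m_f=e^{\mp\kappa}\hat fe^{\pm\kappa}$ to $1$.
\end{proof}

The conjugation used here is known from the description of equivariant
cohomology by a principal nilpotent element \cite{Gin}. Theorem \ref{chern},
Lemma \ref{equivariant} and the homogeneity of $I^\theta_w$ give the
following.

\begin{cor}\label{numbers}
Let $\ch^T(V)$ be the equivariant Chern character of the classical bundle with
fibre $V$. Then for all $w\in W^\fl$
\[
 \int_{X_w}\ch_q(\cE(V))=\Big(\frac{\log t}{t-1}\Big)^{\ell(w)}
 \Big(\int_{X_w}\ch^T(V)\Big)(-2\rho\log q),
\]
where $\log q=\pi i\hbar$ and $\log t=(\alpha,\alpha)\log q$. In particular
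$\ch_q(\cE(V))$ tends to the ordinary Chern character as $\hbar\to0$.
\end{cor}

\subsection{Grassmann manifolds}
Let $G=\mathrm{SL}(N)$, $\alpha=\alpha_r$ and $s=N-r$, so that $t=q^2$. By the
classification in \cite{HK1} the calculus of \cite{Kol} is $\Omega$. In the
conventions of \cite{Kol} the vector representation has a basis $e_i$ with
$K_{2\rho}e_i=q^{2i-N-1}e_i$ and matrix coefficients $u^i_j$. Kolb's forms are
\[
 \ch_{q,l}=\frac1{[l]!}\tr\big(z\,(J\,dz)^{2l}\big),\qquad
 z_{ij}=\sum_{k>r}q^{2k-2N-1}u^k_iS(u^j_k),
\]
where $J=\mathrm{diag}(q^{2N+1-2j})$ and $[l]=(q^l-q^{-l})/(q-q^{-1})$.

Let $Y$ be the dual of the vector representation, formed with $S^{-1}$, and
let $V\subset Y$ be spanned by $e^*_{r+1},\dots,e^*_N$. Then $\cE(V)$ is the
tautological bundle. Let $x_1,\dots,x_s$ be the Chern roots of the dual of its
classical counterpart. The Schubert classes are the Schur polynomials
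$s_\lambda(x)$ with $\lambda_1\le r$. For $l\ge1$ the one row
Hall--Littlewood polynomials \cite[III.2]{Mac} are
\[
 P_l(x;t)=\sum_{i=1}^sx_i^l\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}
 =\sum_{k=0}^{l-1}(-t)^ks_{(l-k,1^k)}(x).
\]

\begin{theorem}\label{grass}
For $l\ge1$ the form $\ch_{q,l}$ lies in $\cH$ and equals
\[
 \ch_{q,l}=\frac{(-1)^l\,q^{1-2s-2l}}{[l]!}\,P_l(x_1,\dots,x_s;q^2).
\]
The forms $\ch_{q,1},\dots,\ch_{q,s}$ generate the cohomology ring.
\end{theorem}
\begin{proof}
Since $S^{-1}(u^j_k)=q^{2k-2j}S(u^j_k)$, the matrix $zJ$ has the entries
$\sum_{k>r}u^k_iS^{-1}(u^j_k)$. So it is the idempotent $p$ of
\eqref{projector}. Moreover $J=q^NK_{2\rho}|_Y$. The connection $p\,d$ is
$U$-linear, hence equal to $\nabla$ by Lemma \ref{connection}. Thus
\eqref{traces} gives
\[
 [l]!\,\ch_{q,l}=q^{-N}\tr_Y\big(K_{2\rho}^{-1}p\,(dp)^{2l}\big)
 =q^{-N}\tr_q(R_V^l).
\]
If $\sigma_w=s_\lambda$, then $\rho-w\rho$ is the sum of the roots
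$\wt e_{r+i}-\wt e_{r+1-j}$ over the boxes $(i,j)$ of $\lambda$. Hence
\[
 \chi_V(q^{-2w\rho})=q^{N-1}\sum_{i=1}^st^{-(\lambda_i+s-i)} .
\]
By the bialternant formula, the last sum is the eigenvalue on $s_\lambda$ of
the operator
\[
 \sum_i\Big(\prod_{j\ne i}\frac{t^{-1}x_i-x_j}{x_i-x_j}\Big)\,\mathsf T_i ,
\]
where $\mathsf T_i$ substitutes $t^{-1}x_i$ for $x_i$. We may compute with
symmetric power series and then pass to $\cH$. From
$\kappa=(x_1+\dots+x_s)/(t-1)$ one gets
$e^{-\kappa}\,\mathsf T_i(e^\kappa)=e^{-x_i/t}$. Theorem \ref{chern} becomes
\[
 \tr_qe^{R_V}=q^{N+1-2s}\sum_ie^{-x_i/t}
 \prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.
\]
The part of degree $l$ in $x$ gives the formula. Finally, with
$p_n=\sum_ix_i^n$ one has
\[
 1+(1-t)\sum_{l\ge1}P_l\,y^l=\exp\sum_{n\ge1}\frac{1-t^n}n\,p_n\,y^n .
\]
As $t^n\ne1$, the polynomials $P_1,\dots,P_s$ generate the same algebra as
$p_1,\dots,p_s$.
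\end{proof}

\section{The Riemann--Roch theorem}\label{riemann}

\subsection{The Todd class}
Define
\[
 \td_q=\langle\tau\rangle_-,\qquad
 \tau(w)=\prod_{\beta\in\Xi}\frac{(t-1)\,n_\beta(w)}{1-t^{-n_\beta(w)}} .
\]
Up to the factor $((t-1)/\log t)^M$, the function $\tau$ is the equivariant
Todd class of $X$ at $2\rho\log q$. By Lemma \ref{equivariant} the class
$\td_q$ therefore tends to the Todd class of $X$ as $\hbar\to0$.

\begin{theorem}\label{RR}
For every $V\in\cC$ the spaces $H^{0,k}(\cE(V))$ are finite dimensional, and
\[
 \sum_k(-1)^k\tr\big(K_{2\rho}\,|\,H^{0,k}(\cE(V))\big)
 =\int_X\ch_q(\cE(V))\,\td_q .
\]
\end{theorem}
\begin{proof}
Finite dimensionality follows from Lemma \ref{linkage}. The multiplicity of
$V(\lambda)$ in the alternating sum of the cohomology spaces is
\begin{equation}\label{euler}
 \sum_k(-1)^k\dim\Hom_{\Ul}(V(\lambda),V\ot\Lambda^k_+).
\end{equation}
It depends only on characters, so it is the classical multiplicity. On a
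$U$-module the traces of $K_{2\rho}$ and $K_{2\rho}^{-1}$ agree. By the
classical Atiyah--Bott formula at the point $q^{-2\rho}$, the left hand side
equals
\begin{equation}\label{weyl}
 \sum_{w\in W^\fl}
 \frac{\chi_V(q^{-2w\rho})}{\prod_{\beta\in\Xi}(1-t^{n_\beta(w)})} .
\end{equation}

On the other hand, the duality of Schubert classes gives, for all functions
$f$ and $g$,
\[
 \int_X\langle f\rangle_+\langle g\rangle_-=\sum_wa_w\,f(w)\,g(w^\vee),
 \qquad a_w=\int_X(e^\kappa)_w(e^{-\kappa})_{w^\vee}.
\]
Take $g=1$, so that $\langle g\rangle_-=1$. Then \eqref{integral} shows that
$a_w^{-1}=\prod_\beta(1-t)n_\beta(w)$. Now $w^\vee\rho=-w_\fl w\rho$, and
$w_\fl$ permutes $\Xi$. Hence
\[
 a_w\,\tau(w^\vee)=\prod_{\beta\in\Xi}\frac1{1-t^{n_\beta(w)}} .
\]
By Theorem \ref{chern} the right hand side also equals \eqref{weyl}.
\end{proof}

For the Podle\'s sphere one finds $\td_q=q^2+h$ and
$\ch_q(\cE(\C_{k\varpi}))=q^{-k}+q^{-1}[k]\,h$. The integral of their product
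is $q^{-k}+q[k]=[k+1]$.

\subsection{Arbitrary equivariant bundles}
Let now $0<q<1$. Let $\mathsf B\subset\mathsf A$ be the $C^*$-completions of
$\cB\subset\cA$ for the compact real form. The charge defines an action of the
circle $\T$, which factors through the maximal torus. Every equivariant bundle
has a class in $K^\T_0(\mathsf B)$. This group is a module over
$R(\T)=\mathbb Z[\zeta^{\pm1}]$, where $\zeta$ raises charges by one.

\begin{lemma}\label{topological}
The class $\ch_q(\cF)$ depends only on $[\cF]\in K^\T_0(\mathsf B)$.
\end{lemma}
\begin{proof}
Put $\mathsf B_Y=(\End(Y)\ot\mathsf B)^\T$. Two bundles with the same class
are given, for $Y$ large enough, by idempotents with the same class in
$K_0(\mathsf B_Y)$. The elements of charge zero in $\End(Y)\ot\cB$ form a
dense subalgebra of $\mathsf B_Y$. On it, $d$ is a derivation with values in
the Banach bimodule $\End(Y)\ot\Lambda^1\ot\mathsf A$. This derivation is
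closable, because it commutes with the Peter--Weyl projections of $\mathsf A$,
which are continuous, have finite rank and separate points. The domain of the
closure is stable under holomorphic functional calculus, as are the matrix
algebras over it. So it has the same $K_0$ as $\mathsf B_Y$
\cite[Chapter III]{Con}.

Since $\mathbf h$ is bounded, the cyclic cocycles
$\Tr(a_0\,da_1\cdots da_{2l})$ extend to this domain by continuity in the
graph norm. Hence $\Tr(p\,(dp)^{2l})$ depends only on
$[p]\in K_0(\mathsf B_Y)$.
\end{proof}

We use the following comparison theorem of Neshveyev--Tuset \cite{NT3} and
Yamashita \cite{Yam}. For parameters in $[q,1]$ the algebras $\mathsf B$ form a
continuous field with fibre $C(X)$ at $1$, and the evaluations of its section
algebra are torus equivariant $KK$-equivalences. (Left and right quotients are
exchanged by the unitary antipode.) This gives an $R(\T)$-linear isomorphism
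\[
 K^\T_0(\mathsf B)\to K^0_\T(X),\qquad[\cF]\mapsto\cF_1 .
\]
Matrix coefficients of continuous families of unitary representations are
continuous sections. Thus the projections \eqref{projector} can be chosen to
be continuous, and $\cE(V)_1$ is the classical bundle with fibre $V$.

The $KK$-equivalence also carries the Dolbeault operator of $X$ to a
fundamental class in $KK^\T(\mathsf B,\C)$. Let $\ind(\cF)\in R(\T)$ be its
pairing with $[\cF]$. Finally, let $\chi_\cF(w)$ be the value at $\zeta=q$ of
the character of the fibre of $\cF_1$ over the fixed point $Pww_0$.

\begin{theorem}\label{general}
Let $0<q<1$. For every equivariant bundle $\cF$, with any charge preserving
connection, one has
\[
 \ch_q(\cF)=\langle\chi_\cF\rangle_+,\qquad
 \ind(\cF)\big|_{\zeta=q}=\int_X\ch_q(\cF)\,\td_q .
\]
Moreover $\ch_q$ induces an isomorphism
\[
 K^\T_0(\mathsf B)\ot_{R(\T)}\C\longrightarrow H^\bullet(\Omega,d),
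\]
where $\zeta$ acts on $\C$ by $q$.
\end{theorem}
\begin{proof}
The $R(\T)$-module $K^0_\T(X)$ is free of rank $|W^\fl|$. As $G$ is simply
connected, it is generated by the homogeneous bundles \cite{KK}. Hence the
classes $[\cE(V)]$ generate $K^\T_0(\mathsf B)$. By Lemma \ref{topological}
both sides of each formula define $R(\T)$-linear maps on this group. So it
suffices to consider $\cF=\cE(V)$.

In that case $\chi_\cF(w)=\chi_V(q^{2ww_0\rho})=\chi_V(q^{-2w\rho})$, and the
first formula is Theorem \ref{chern}. The index is the virtual module with the
multiplicities \eqref{euler}, so the second formula is Theorem \ref{RR}. The
induced map is surjective by Theorem \ref{chern}, and both spaces have
dimension $|W^\fl|$.
\end{proof}

Thus the curvature integral of any equivariant bundle is the value at $q$ of a
Laurent polynomial with integer coefficients. Theorem \ref{general} also shows
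that every equivariant index pairing on $\mathsf B$, evaluated at $q$, is
given by differential forms.

\begin{cor}
For every even $\T$-equivariant Fredholm module $F$ over $\mathsf B$ there is
a unique class $\td(F)\in\cH$ such that
\[
 \langle[\cF],[F]\rangle\big|_{\zeta=q}=\int_X\ch_q(\cF)\,\td(F)
\]
for all equivariant bundles $\cF$. Suppose that $F$ is given by a $U$-linear
operator on an invariant Hilbert space completion of the left $\cB$-module
$\Omega^{0,\bullet}$, graded by parity. Then $\td(F)=\td_q$.
\end{cor}
\begin{proof}
The first claim follows from the isomorphism in Theorem \ref{general} and from
Poincar\'e duality. In the second situation, twisting with $\cE(V)$ gives a
$U$-linear Fredholm operator on the completion of $\cE(V\ot\Lambda_+)$. Its
isotypic components are finite dimensional, so its index has the
multiplicities \eqref{euler}. Now apply Theorems \ref{RR} and \ref{chern}.
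\end{proof}

This applies, for instance, to the Dolbeault--Dirac operators on quantum
projective spaces \cite{DD}. Analytic properties of such operators are neither
used nor proved in this paper.

\appendix
\section{Double braidings}\label{braids}

The first lemma is the standard evaluation of a loop encircling a strand.

\begin{lemma}\label{hopf}
Let $V'\in\cC$ be simple, with lowest weight vector $n$ of weight $\nu$. Put
$\Psi=c_{V',V}c_{V,V'}$. For a weight vector $v\in V$ one has
\[
 \Psi(v\ot n)=q^{2(\wt v,\nu)}\,v\ot n+\sum v_i\ot n_i,\qquad\wt n_i>\nu .
\]
The partial trace $\tr_V((K_{2\rho}^{-1}\ot1)\Psi)$ is the scalar
$\chi_V(q^{2\nu-2\rho})$.
\end{lemma}
\begin{proof}
By \eqref{braiding} one has $c_{V,V'}(v\ot n)=q^{(\wt v,\nu)}n\ot v$. A second
application of \eqref{braiding} gives the formula. For $k\in\Ul$ write
$1\ot k=(S(k_{(1)})\ot1)\Delta(k_{(2)})$. As $\Psi$ commutes with
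$\Delta(k_{(2)})$, cyclicity of $\tr_V$ and \eqref{pivot} show that the
partial trace commutes with $k$. So it is a scalar, which can be read off on
$n$.
\end{proof}

\begin{lemma}\label{multiplicative}
For $\omega,\omega'\in\cH$ one has
$Q_V(\omega\omega')=Q_V(\omega)Q_V(\omega')$.
\end{lemma}
\begin{proof}
Let $x\in\Lambda_+$ and $y\in\Lambda_-$ operate on $V\ot\Lambda$ by
\[
 x\cdot(v\ot\lambda)=c_{\Lambda_+,V}(x\ot v)\,\lambda,\qquad
 y\cdot(v\ot\lambda)=c_{V,\Lambda_-}^{-1}(y\ot v)\,\lambda .
\]
By naturality of the braiding these are left actions of $\Lambda_+$ and of
$\Lambda_-$. By Theorem \ref{HK}(3), the algebra $\Lambda$ is the free product
of $\Lambda_+$ and $\Lambda_-$ modulo the first relation of Lemma
\ref{relations}. The two actions respect this relation, because on
$\Lambda^1_-\ot\Lambda^1_+\ot V$ one has
\[
 c_{23}^{-1}c_{12}^{-1}c_{23}=c_{12}c_{23}^{-1}c_{12}^{-1},
\]
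which is the braid relation. So they combine to a left action of $\Lambda$.

If $\omega\in\Lambda_+\ot\Lambda_-$ is invariant, then
$\omega\ot v=(\id\ot c_{V,\Lambda_-})(c_{V,\Lambda_+}\ot\id)(v\ot\omega)$.
Hence
\[
 \omega\cdot(v\ot1)
 =(c_{\Lambda_+,V}\ot\id)(\id\ot c^{-1}_{V,\Lambda_-})(\omega\ot v)
 =Q_V(\omega)(v\ot1).
\]
Thus $Q_V$ is the restriction of this action to $\cH$.
\end{proof}

\end{document}
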